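# Large Deviations of Modularity in Random Graphs and Scale-Free Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random networks are modular by chance, so an observed modularity $t$ is significant only if a random network is unlikely to reach it. We determine this probability on the exponential scale. For Erdős–Rényi graphs, random graphs with prescribed degrees, and Barabási–Albert networks with $L$ links and large mean degree, it is $\exp[-(1+o(1))LI(t)]$, with the same function $I$ in all three cases. On an explicit sequence of intervals, $I$ has a closed form that corresponds to $2,3,4,\dots$ equal modules. Between these intervals one smaller module can appear. Within them we also obtain the next term of the exponent, at fixed mean degree, with an error per node that is exponentially small in the degree.

---

Most searches for communities in a network maximize the modularity of Newman and Girvan [1]. Guimerà, Sales-Pardo and Amaral [2] discovered that fluctuations alone give random graphs and scale-free networks a large modularity, and concluded that an observed value must be judged against a random null model. They estimated the null value by assuming equal modules and asking when the expected number of partitions drops to one. The order of the typical value is now well understood. For Erdős–Rényi (ER) graphs of mean degree $d$ it is $d^{-1/2}$, as predicted in [3] and proved in [4], with explicit constants in [5]. For preferential attachment the same order was established up to a logarithmic factor in [6,7]. See [8] for a survey.

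A significance level, however, is a tail probability, and much less is known about the tail. For ER graphs with $L$ links, McDiarmid and Skerman [4] bounded the probability of a deviation $t$ from the mean by $2e^{-Lt^2/2}$. Gaussian scores have been fitted numerically [9]. Distributions and limit theorems are available for a single fixed or randomly drawn partition [10–12], but these do not account for the maximization. Closest to our work, Peixoto and Kirkley [13] approximated the number of pairs of a network and a partition with given modularity. They found planted partitions with equal groups, and discontinuous changes in the number of groups. Such a count is a first moment, so it bounds the tail only from above. Exact upper tails have recently been obtained for the related ground-state problem in mean-field Gaussian spin glasses [14].

In this Letter, we find the exact exponential rate of the upper tail of the maximum modularity, with no restriction on the number or sizes of the modules. We show that the rate is the same for ER graphs, graphs with prescribed degrees, and growing scale-free networks. We also prove that the two assumptions of [2], equal modules and the use of an expected count, become accurate in explicit parts of the tail, and that the first of them fails in other parts.

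&nbsp;

Consider a network with $S$ nodes, $L$ links and mean degree $d=2L/S$. We describe a partition by a coloring $\sigma$ of the nodes. Let $\mu^\sigma_{ab}$ be the fraction of the $2L$ link ends that have color $a$ and whose opposite end has color $b$. More generally, a *mixing matrix* is any finite symmetric probability matrix $\mu$. Its marginal $x_a=\sum_b\mu_{ab}$ gives the sizes of the modules, measured by degree. Its modularity and mutual information are

$$\mathcal M(\mu)=\operatorname{tr}\mu-|x|^2,\qquad \mathcal I(\mu)=\sum_{a,b}\mu_{ab}\ln\frac{\mu_{ab}}{x_ax_b},\tag{1}$$

where $|\cdot|$ is the Euclidean norm. The modularity of the network is $M=\max_\sigma\mathcal M(\mu^\sigma)$.

We treat three null models, with $S\to\infty$ and $1\le d=o(S)$.

- The ER graph is a uniformly random simple graph with $L$ links.
- The configuration model pairs link ends uniformly at random, given degrees $d_v$ with $\sum_vd_v^2=o(S^2)$. At bounded $d$, this allows any degrees whose maximum is $o(S)$.
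- The Barabási–Albert (BA) network [15] has $m=d/2$ links per new node. We use the precise version of [16], recalled below.

Loops and multiple links are kept in the last two models.

For $0\le t<1$, define

$$I(t)=\inf\{\mathcal I(\mu):\ \mathcal M(\mu)\ge t\},\tag{2}$$

where the matrices may have any size. The matrix with $r$ interchangeable modules and modularity $t$ has mutual information

$$I_r(t)=\Big(\frac1r+t\Big)\ln(1+rt)+\Big(1-\frac1r-t\Big)\ln\Big(1-\frac{rt}{r-1}\Big).\tag{3}$$

This is the Legendre transform of

$$\Lambda_r(\lambda)=\ln\Big(1+\frac{e^\lambda-1}{r}\Big)-\frac\lambda r.\tag{4}$$

Let $\lambda_1=0$, and for $r\ge2$ let $\lambda_r$ be the unique positive root of $\Lambda_r=\Lambda_{r+1}$. Put $T_r=\big(\Lambda_r'(\lambda_{r-1}),\Lambda_r'(\lambda_r)\big)$. To two decimals,

$$T_2=(0,\,0.24),\qquad T_3=(0.25,\,0.56),\qquad T_4=(0.60,\,0.71).$$

We write $J$ for a fixed compact subset of $T_r$ or, when $r=2$, for an interval $(0,t_0]\subset T_2$.

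We prove four statements, in which $t$ and $d$ may depend on $S$.

**(i)** *Fix $\tau<1$. If $0<t\le\tau$ and $1/d+d/S=o(t^2)$, then in all three models*

$$\ln P(M\ge t)=-(1+o(1))\,L\,I(t).\tag{5}$$

**(ii)** *For $0<t<1$ the infimum (2) is attained, and the modules of every minimizer have equal sizes, except for at most one smaller module. For $t\in T_r$ the minimizer has $r$ equal modules and $I(t)=I_r(t)$. The function $I$ is continuous but not convex. On some intervals of $t$ the smaller module is always present.*

**(iii)** *Let $t\in J$ and $d=O(S^{1/3})$. In the configuration model, assume that all degrees are at least $\gamma d$ for a fixed $\gamma>0$. There are $c,C>0$, depending only on $J$ and $\gamma$, such that whenever $dt^2\ge C$, in all three models*

$$\big|\ln P(M\ge t)-S\ln r+LI_r(t)\big|\le CSe^{-cdt^2}+o(S).\tag{6}$$

**(iv)** *Assume the hypotheses of (i), with $t\in J$. Conditionally on $M\ge t$, with probability tending to one, every optimal partition has $r$ modules of size $1/r+o(1)$.*

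For fixed $t$, statement (i) covers the whole range $1\ll d\ll S$. Statement (iii) allows constant $d$, and for $r=2$ it applies from a constant multiple of the typical scale $d^{-1/2}$ upward. The versions for ER graphs with linking probability $p$ are given in Eq. (22). Below, $c$ and $C$ are positive constants that may change from line to line.

*Equal modules—* We begin with two elementary properties of $I$. Let $D(\cdot\|\cdot)$ be the relative entropy of two Bernoulli laws. Suppose that $\mathcal M(\mu)=t\ge0$ and $s=|x|^2$. Comparing the masses that $\mu$ and $x\otimes x$ give to the diagonal, we get

$$\mathcal I(\mu)\ge D(s+t\,\|\,s)\ge\max\{2t^2,\ t\ln(1/s)-\ln2\}.\tag{7}$$

Since $I_2(t)=2t^2+O(t^4)$, it follows that $I(t)\sim2t^2$ as $t\to0$.

Next, multiply $\mu$ by $1-\varepsilon$ and add a new diagonal entry $\varepsilon$. The new modularity is at least $(1-\varepsilon)(\mathcal M+\varepsilon)$. The new mutual information is $(1-\varepsilon)\mathcal I+h(\varepsilon)$, where $h$ is the binary entropy. Hence $I(t+\varepsilon(1-t-\varepsilon))\le I(t)+h(\varepsilon)$. As $I$ is nondecreasing, it is continuous on $[0,1)$.

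To go further we maximize $\lambda\mathcal M-\mathcal I$ for $\lambda>0$. An auxiliary variable $\beta>0$ decouples the modules. Put $\theta=e^\lambda-1$. For $y\ge0$, let $w\ge0$ solve $w(1+w)=\beta y$, and define

$$\psi(y)=2y\ln(1+w)-\frac{w^2}{\beta}-\lambda y^2,\qquad \Psi(\beta,x)=1-\frac\theta\beta+\ln\frac\theta\beta+\sum_a\psi(x_a).\tag{8}$$

Write $w_a$ for the value of $w$ at $y=x_a$. Differentiation gives

$$\psi'=2\ln(1+w)-2\lambda y,\qquad \psi''=\frac{2\beta}{(1+w)(1+2w)}-2\lambda,\qquad \partial_\beta\Psi=\frac{\theta-\sum_aw_a}{\beta^2}.\tag{9}$$

We have $\psi(0)=\psi'(0)=0$. Because $w$ is increasing and concave in $y$, the function $\psi''$ is strictly decreasing and strictly convex.

By (9), $F_\lambda(x)=\max_\beta\Psi(\beta,x)$ is attained at the unique $\beta$ for which the numbers $u_a=w_a/\theta$ sum to one. With $Z=1+\theta|u|^2$, this value is $\beta=\theta Z$, and

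$$x_a=\frac{u_a(1+\theta u_a)}Z,\qquad F_\lambda(x)=2\sum_ax_a\ln(1+\theta u_a)-\ln Z-\lambda|x|^2.\tag{10}$$

The matrix $\mu^{\lambda,x}_{ab}=u_au_be^{\lambda\delta_{ab}}/Z$ therefore has marginal $x$. It has the planted-partition form that is familiar in connection with modularity [13,17]. Expanding its logarithm shows that every $\mu$ with marginal $x$ satisfies

$$\lambda\mathcal M(\mu)-\mathcal I(\mu)=F_\lambda(x)-\mathrm{KL}(\mu\,\|\,\mu^{\lambda,x}),\tag{11}$$

where KL is the relative entropy. It remains to maximize $F_\lambda$.

The optimal $\beta$ lies in $[\theta,\theta+\theta^2]$, and $1\le(1+w)(1+2w)\le1+3\beta y$. Hence

$$2(\theta-\lambda)-6\theta^2y\le\psi''(y)\le2(\theta-\lambda)+2\theta^2.\tag{12}$$

For $\lambda$ in a bounded range, this gives $|\psi''|\le C\lambda^2$ on $[0,1]$, and $\psi''>0$ on a fixed interval $[0,\delta]$. Merging two positive entries of $x$ whose sum is at most $\delta$ thus increases $\Psi$ at fixed $\beta$, and so increases $F_\lambda$. Repeated merging leaves at most $2/\delta+1$ positive entries, so $F_\lambda$ attains its maximum.

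Suppose that a maximizer has positive entries $y_-<y_+$. It also maximizes $\Psi(\beta,\cdot)$ for its own $\beta$. Therefore $\psi'(y_-)=\psi'(y_+)$ and $\psi''(y_-)+\psi''(y_+)\le0$. Strict convexity of $\psi''$ now gives the contradiction

$$0=\int_{y_-}^{y_+}\psi''\,dy<\frac{y_+-y_-}{2}\big[\psi''(y_-)+\psi''(y_+)\big]\le0.$$

Every maximizer is thus uniform on some number $r$ of colors. For such a vector (10) equals $\Lambda_r(\lambda)$, so

$$\max_\mu\big[\lambda\mathcal M(\mu)-\mathcal I(\mu)\big]=\max_{r}\Lambda_r(\lambda).\tag{13}$$

The derivative of $\Lambda_{r+1}-\Lambda_r$ has the sign of $(e^\lambda-1)(e^\lambda-r(r-1))$. Hence $\Lambda_2>\Lambda_1$. For $r\ge2$ the difference starts at zero, decreases, and then increases to infinity, so it has one positive root $\lambda_r>\ln[r(r-1)]$. Since $\Lambda_r$ is strictly concave as a function of $1/r$, we have $\Lambda_{r+2}<\Lambda_{r+1}$ at $\lambda_r$. Thus $\lambda_{r+1}>\lambda_r$.

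It follows that for $\lambda_{r-1}<\lambda<\lambda_r$ the only maximizer in (13), apart from empty colors, is the matrix $\mu^{\lambda,x}$ with $r$ equal modules. Its modularity is $t=\Lambda_r'(\lambda)$. By (13) it is also the only minimizer in (2), and

$$I(t)=\lambda t-\Lambda_r(\lambda)=I_r(t)\qquad(t\in T_r).$$

*Unequal modules—* Now take any $t\in(0,1)$. Fix $K\ge1/(1-t)$, let $\mu$ minimize (2) among $K\times K$ matrices, and delete the empty colors. Mixing $\mu$ with $x\otimes x$ lowers $\mathcal I$, so $\mathcal M(\mu)=t$. Suppose that $x$ is not uniform.

First, $\mu$ is not diagonal. Otherwise, choose $x_i>x_j$ and shift mass $C\varepsilon$ from $\mu_{ii}$ to $\mu_{jj}$. Then move mass $\varepsilon$ from each of these two entries to $\mu_{ij}$ and $\mu_{ji}$. For large $C$ and small $\varepsilon$, this raises $\mathcal M$ and changes $\mathcal I$ by $2\varepsilon\ln\varepsilon+O(\varepsilon)<0$.

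The trace of $\mu^{\lambda,x}$ is continuous in $\lambda$ and tends to $|x|^2$ as $\lambda\to0$. It tends to one as $\lambda\to\infty$, because $\mu^{\lambda,x}$ maximizes $\lambda\mathcal M-\mathcal I$ at fixed $x$. So it equals $\operatorname{tr}\mu$ for some $\lambda>0$, and (11) forces $\mu=\mu^{\lambda,x}$.

In particular, all entries of $\mu$ are positive. Variation toward $x\otimes x$ shows that the constraint $\mathcal M=t$ is regular at $\mu$ and that its Lagrange multiplier is $\lambda$. Hence $\lambda\mathcal M-\mathcal I$ is stationary at $\mu$, and its Hessian is nonpositive in directions tangent to the constraint.

Consider the smooth curve $\mu^{\lambda,x(\varepsilon)}$, where $x(\varepsilon)$ moves mass $\varepsilon$ from color $j$ to color $i$. Along it,

$$\lambda\mathcal M-\mathcal I=F_\lambda(x(\varepsilon))\ge\Psi(\beta,x(\varepsilon)),$$

with equality at $\varepsilon=0$. Stationarity gives $\psi'(x_i)=\psi'(x_j)$ for all $i,j$. As $\psi'$ is strictly concave, $x$ takes exactly two values $y_-<y_+$, and $\psi''(y_-)>0$. If $x_i=x_j=y_-$ for some $i\ne j$, the curve is tangent to the constraint by symmetry. The second derivative of $\lambda\mathcal M-\mathcal I$ along it is then at least $2\psi''(y_-)>0$, which is impossible. So the smaller value occurs only once.

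In all cases, if the largest value occurs $k$ times then $|x|^2\le1/k$, and (7) bounds $k$ independently of $K$. The infimum (2) is therefore attained, and every minimizer has the stated form. By (11) and convex duality at fixed $x$, only one size parameter is left:

$$I(t)=\min_{0<y\le1}\ \sup_{\lambda>0}\big[\lambda t-F_\lambda(\underbrace{y,\dots,y}_{k},\,1-ky)\big],\qquad k=\lfloor1/y\rfloor.\tag{14}$$

There is a gap between $T_r$ and $T_{r+1}$, because $\Lambda_{r+1}'>\Lambda_r'$ at $\lambda_r$. At $\lambda=\lambda_r$, Eq. (13) has just two maximizers, and their modularities are the two ends of this gap. Thus $I$ meets the line $\lambda_rt-\Lambda_r(\lambda_r)$ at both ends and lies strictly above it in between. So $I$ is not convex.

Finally, let $k$ be large and $t>1-1/k$. A matrix with $j$ equal modules and modularity at least $t$ has $j\ge k+1$. By (7), it has $\mathcal I\ge D(1-1/k+s\,\|\,s)$ with $s=1/j$. This function of $s$ is convex. It equals $\ln k$ at $s=1/k$, and it equals

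$$\ln(k+1)-O(k^{-2}\ln k)>\ln k$$

at $s=1/(k+1)$. Equal modules therefore cost at least $\ln k+c_k$, for some $c_k>0$. On the other hand, $I(t)\to I(1-1/k)\le\ln k$ as $t\downarrow1-1/k$. So equal modules are not optimal just above $1-1/k$. This completes the proof of (ii).

*Small modules—* The partitions with many small modules are very numerous, and to count them we need to know how much they cost. Let $t\in J$, and define $\lambda$ by $\Lambda_r'(\lambda)=t$, so that $ct\le\lambda\le Ct$. Let $\omega(x)$ be the total mass outside the $r$ largest entries of $x$, padding $x$ with zeros if necessary. Call $x$ *$\varepsilon$-balanced* if each of those $r$ entries differs from $1/r$ by less than $\varepsilon$. Let $U_\varepsilon(x)$ be $0$ if $x$ is $\varepsilon$-balanced and $1$ otherwise. We claim that

$$F_\lambda(x)\le\Lambda_r(\lambda)-c_\varepsilon\lambda^2\big[\omega(x)+U_\varepsilon(x)\big],\tag{15}$$

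where $c_\varepsilon>0$ depends neither on $t\in J$ nor on the length of $x$. It suffices to treat small $\varepsilon$, and we may take $\varepsilon,\delta<1/(2r)$.

Suppose first that $x$ is not $\varepsilon$-balanced. Merging small entries as above increases $F_\lambda$. It cannot make $x$ balanced, since it creates only entries of size at most $\delta$. We may therefore work in a simplex of fixed dimension. There (10) gives, uniformly in $x$,

$$F_\lambda(x)=\tfrac12\lambda^2(s_2+s_2^2-2s_3)+O(\lambda^3),\qquad s_j=\sum_ax_a^j.$$

So $F_\lambda/\lambda^2$ extends continuously to $\lambda=0$. By Cauchy–Schwarz, $s_3\ge s_2^2$, with equality only for vectors that are uniform on their support. Hence the limit is at most $(s_2-s_2^2)/2\le1/8$, and it reaches $1/8$ only at $(1/2,1/2)$. On the whole closure of our range of $\lambda$, the function $F_\lambda/\lambda^2$ is thus maximized only by $r$ equal entries. Compactness gives (15).

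Now suppose that $x$ is $\varepsilon$-balanced, with largest entry $x_1$. Then $\omega\le r\varepsilon$. By (10), $|u_a-u_b|\le Z|x_a-x_b|$ and $u_a\le Zx_a$. Consequently $u_1$ and $|u|^2$ are both $1/r+O(\varepsilon)$, and

$$x_1-u_1=\theta u_1(u_1-|u|^2)/Z=O(\lambda\varepsilon).$$

The function $\ln(1+\theta y)-\lambda y$ has derivative $O(\lambda^2)$ on $[0,1]$. Therefore, for small $\varepsilon$,

$$\psi'(x_1)=2\ln(1+\theta u_1)-2\lambda x_1=2\Lambda_r(\lambda)+O(\lambda^2\varepsilon)\ge c\lambda^2,$$

where we used $\Lambda_r\ge\Lambda_2=\ln\cosh(\lambda/2)$. Transfer the whole mass $\omega$ to the first entry, keeping $\beta$ fixed. By (12), $\Psi$ increases by at least $\omega\psi'(x_1)-C\lambda^2\omega^2\ge c\lambda^2\omega$. The new value is at most $\Lambda_r(\lambda)$, which proves (15).

Combining (11) and (15), any $\mu$ with $\mathcal M(\mu)\ge(1-\kappa)t$, where $\kappa\ge0$, satisfies

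$$\mathcal I(\mu)\ge I_r(t)-C\kappa t^2+c_\varepsilon t^2\big[\omega(x)+U_\varepsilon(x)\big].\tag{16}$$

*Random graphs—* The null model enters the proofs of (i), (iii) and (iv) only through two estimates. For ER and BA networks, set $\gamma=1/2$ and $\eta=S^{-1/2}$. For the configuration model, let $\gamma d\ge0$ be a lower bound on the degrees, and set $\eta=(\sum_vd_v^2)^{1/2}/L$.

The first estimate holds for any coloring $\sigma$ with $K$ colors, any mixing matrix $\mu$, any set $B$ of colors, and any $\zeta\in[0,1]$:

$$P(\mu^\sigma=\mu)\le(2L+1)^Ke^{Cd^2}\exp\Big[-L\mathcal I(\mu)+\zeta\big(2Lx(B)-\gamma d\,n_B\big)\Big].\tag{17}$$

Here $x(B)=\sum_{a\in B}x_a$, and $n_B$ is the number of nodes with colors in $B$.

The second holds uniformly for $\mu$ in a compact set of mixing matrices of fixed size with positive entries. If the nodes are colored independently with law $x$, and independently of the network, then

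$$P\big(|\mu^\sigma-\mu|\le C\eta\big)\ge\exp\big[-L\mathcal I(\mu)-O(L\eta+d^2)\big].\tag{18}$$

We first prove both estimates for the configuration model. Put the $2L$ link ends in uniformly random order and pair consecutive ones. Their colors form a uniformly random word with letter counts $2Lx$. Let $H$ denote entropy. By the standard bounds on type classes [18], the number of such words is $e^{2LH(x)}$ times a factor in $[(2L+1)^{-K},1]$. The number of words whose pairs have a given realizable mixing matrix $\mu$ is $e^{LH(\mu)}$ times a factor in $[(L+1)^{-K^2},1]$. Since $\mathcal I=2H(x)-H(\mu)$, every realizable $\mu$ satisfies

$$(L+1)^{-K^2}\le e^{L\mathcal I(\mu)}P(\mu^\sigma=\mu)\le(2L+1)^K.\tag{19}$$

This gives (17), because $2Lx(B)\ge\gamma d\,n_B$.

For (18), Chebyshev's inequality shows that, with probability at least $1/2$, every color $a$ has total degree $2Lx_a+O(L\eta)$. Round the numbers $2L\mu_{ab}$ of links between distinct colors to integers. Adjust those that involve the last color by at most one, so that every color has an even number of ends left for internal links. This produces a realizable matrix within $O(\eta)$ of $\mu$. As $\mathcal I$ is Lipschitz near $\mu$, Eq. (19) gives (18).

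For ER graphs, first assign the $2L$ link ends to independent uniform nodes. Given the degrees, this is the configuration model. The total degree $V$ of the colors in $B$ is binomial with mean $d\,n_B$, and $1-e^{-\zeta}\ge\zeta/2$. Therefore

$$P(V=v)\le e^{\zeta v}\,\mathbb Ee^{-\zeta V}\le e^{\zeta(v-d\,n_B/2)}.$$

The multigraph is simple with probability $\prod_{i=0}^{L-1}(1-1/S-2i/S^2)\ge e^{-Cd^2}$, and conditionally on this it is an ER graph. Together with (19), this proves (17).

For (18), the color classes have $Sx_a+O(\sqrt S)$ nodes with probability at least $1/2$. For $a\le b$, let $N_{ab}$ be the number of node pairs with colors $a$ and $b$, and let $N=\binom S2$. Choose integers $\ell_{ab}=(2-\delta_{ab})L\mu_{ab}+O(1)$ with sum $L$. These link counts occur with probability

$$\binom NL^{-1}\prod_{a\le b}\binom{N_{ab}}{\ell_{ab}}\ge L!\prod_{a\le b}\frac1{\ell_{ab}!}\Big(\frac{N_{ab}-\ell_{ab}}N\Big)^{\ell_{ab}}.$$

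The fraction in parentheses is $(2-\delta_{ab})x_ax_b[1+O(S^{-1/2}+d/S)]$. Stirling's formula now gives (18).

*Counting partitions—* We now derive (i), (iii) and (iv) for any model that satisfies (17) and (18). We limit the number of colors by an argument of Dinh and Thai [19]. Give each module of an optimal partition one of $K$ colors, independently and uniformly. The entries of $\mu-x\otimes x$ sum to zero, so the resulting coloring has expected modularity $(1-1/K)M$. Thus $M\ge t$ implies that some $K$-coloring has modularity at least $(1-1/K)t$.

There are at most $(L+1)^{K^2}$ possible mixing matrices. Taking $\zeta=0$ in (17), we obtain

$$P(M\ge t)\le K^S(2L+1)^{2K^2}e^{Cd^2}\exp\big[-L\,I\big((1-1/K)t\big)\big].\tag{20}$$

Under the hypotheses of (i), $S+d^2=o(Lt^2)$. Since $I$ is continuous and $I(t)\sim2t^2$, the ratio $I((1-1/K)t)/I(t)$ tends to one as $K\to\infty$, uniformly on $(0,\tau]$. This proves the upper bound in (5).

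For the lower bound, note that $L\eta=O(S+d^2)=o(Lt^2)$, and pass to a subsequence along which $t$ converges. If $t\to0$, apply (18) to two equal modules with modularity $t+C'\eta$, where $C'$ is large enough that the event in (18) implies $M\ge t$. If $t\to t_*>0$, apply it to a fixed positive matrix with $\mathcal M>t_*$ and $\mathcal I\le I(t_*)+\varepsilon$. Such a matrix exists by continuity of $I$, after mixing in a little of $x\otimes x$. This proves (i).

Under the hypotheses of (iii), $L\eta+d^2=o(S)$. For the upper bound, fix a $K\times K$ matrix $\mu$ with $\mathcal M(\mu)\ge(1-1/K)t$. Let $B$ contain all colors except the $r$ largest. Insert (16), with any fixed $\varepsilon$, into (17). Choose $\zeta=ct^2$ small enough that the terms in $x(B)$ have a nonpositive sum, and write $\alpha=\zeta\gamma d$. Since

$$\sum_\sigma e^{-\alpha n_B}\le(r+Ke^{-\alpha})^S,$$

summing over $\sigma$ and then over $\mu$ gives

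$$\ln P(M\ge t)\le S\ln r-LI_r(t)+SKe^{-\alpha}+\frac{CLt^2}K+O(K^2\ln L+d^2).$$

Take $K=\lfloor\min(e^{\alpha/2},S^{2/5})\rfloor$, which exceeds $r$ when $dt^2\ge C$. As $\alpha$ is proportional to $dt^2$ and $d=O(S^{1/3})$, the last three terms total at most $CSe^{-cdt^2}+o(S)$.

For the lower bound we use the second moment method for colorings, in the spirit of [20]. Let $\mu$ have $r$ interchangeable modules and modularity $t+C'\eta$. Let $\mathcal N$ count the $r$-colorings with $|\mu^\sigma-\mu|\le C\eta$. For large $C'$, the event $\mathcal N>0$ implies $M\ge t$. By (18),

$$\mathbb E\mathcal N\ge r^Se^{-LI_r(t)-o(S)}.$$

A pair $(\sigma,\sigma')$ of counted colorings is a single coloring with $r^2$ colors. Let $\nu$ be its mixing matrix and $\rho=(\rho_{aa'})$ the marginal of $\nu$. Let $\chi$ indicate that two link ends have the same $\sigma$-color, and define $\chi'$ likewise for $\sigma'$. Put $f=\lambda(\chi+\chi')/2$. Then $\mathbb E_\nu f=\lambda(t+1/r)+O(\eta)$, and

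$$e^f=\tfrac12\big(e^{\lambda\chi}+e^{\lambda\chi'}\big)-\tfrac12\big(e^{\lambda/2}-1\big)^2\,\mathbf 1(\chi\ne\chi').$$

Under $\rho\otimes\rho$, the first term has mean $1+\theta/r+O(\eta)$. To estimate the second, let $\pi(a)$ maximize $\rho_{aa'}$ over $a'$, and let $B=\{(a,a'):a'\ne\pi(a)\}$. The sums $x_a=\sum_{a'}\rho_{aa'}$ are at least $1/(2r)$, so

$$(\rho\otimes\rho)(\chi=1,\chi'=0)=\sum_a\Big(x_a^2-\sum_{a'}\rho_{aa'}^2\Big)\ge\sum_ax_a\big(x_a-\rho_{a\pi(a)}\big)\ge\frac{\rho(B)}{2r}.$$

The Gibbs variational inequality now yields

$$\mathcal I(\nu)\ge\mathbb E_\nu f-\ln\mathbb E_{\rho\otimes\rho}e^f\ge I_r(t)+ct^2\rho(B)-O(\eta).\tag{21}$$

Insert (21) into (17), again with $\zeta=ct^2$ and $\alpha=\zeta\gamma d$. Exactly $r$ of the $r^2$ colors lie outside $B$. Summing over the pairs and over the polynomially many $\nu$, we find

$$\mathbb E\mathcal N^2\le(r+r^2e^{-\alpha})^Se^{-LI_r(t)+o(S)}.$$

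The inequality $P(\mathcal N>0)\ge(\mathbb E\mathcal N)^2/\mathbb E\mathcal N^2$ completes the proof of (iii).

For (iv), fix a small $\varepsilon$ and then a large $K$. Consider the event that some $K$-coloring has modularity at least $(1-3/K)t$ and is not $\varepsilon$-balanced. By (16) and (17) with $\zeta=0$, its probability is at most $\exp[-LI_r(t)-c_\varepsilon Lt^2/2]$. By (i), this is $o(P(M\ge t))$.

Outside this event, suppose that $M\ge t$. Take any optimal partition and color its modules at random with $K$ colors. The loss of modularity and the increase of $|x|^2$ are nonnegative, with means $M/K$ and at most $1/K$. By Markov's inequality, some coloring has loss at most $3M/K$ and increase at most $3/K$. That coloring is $\varepsilon$-balanced. A color of size $x_a$ whose largest module has size $y$ contributes at least $x_a(x_a-y)$ to the increase. Each of the $r$ large colors therefore contains a module of size within $\varepsilon+6r/K$ of $1/r$. This proves (iv).

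We can also treat the ER graph of [2], in which each pair is linked with probability $p$. Put $d=pS$ and $\bar L=p\binom S2$. Given $L$, this is the model above, and our estimates are uniform for $\varepsilon\bar L\le L\le3\bar L$. By Chernoff's bound, $L$ falls outside this window with probability at most $2\exp[-\bar L(1-\varepsilon+\varepsilon\ln\varepsilon)]$. For bounded $z\ge0$,

$$\mathbb Ee^{-zL}=\exp\big[-\bar L(1-e^{-z})+O(d^2)\big],$$

so the complement of the window is negligible when $\varepsilon$ is small. Averaging over $L$ shows that (5) and (6) hold with the replacement

$$L\,I(t)\ \longrightarrow\ \frac{pS^2}{2}\Big(1-e^{-I(t)}\Big).\tag{22}$$

*Scale-free networks—* In the BA model the degrees are random, and the nodes are distinguished by age. Nevertheless, (17) and (18) still hold.

In the version of [16], links $j=1,\dots,L$ are added one at a time. Link $j$ starts at node $\lceil j/m\rceil$. Its target is the node carrying a uniformly chosen one of the $2j-1$ existing link ends, including the starting end of link $j$ itself.

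Fix $\sigma$. The color $a_j$ of the starting end is then determined. Let $b_j$ be the color of the target, and let $V_b^j$ be the number of ends of color $b$ after step $j$. Then

$$P(b_1,\dots,b_L)=\prod_{j=1}^L\frac{V^j_{b_j}-1}{2j-1}\le\prod_{j=1}^L\frac{V^j_{b_j}-\delta_{a_jb_j}}{2j-1}.\tag{23}$$

The right side is a probability in the configuration model with $V_b^L$ ends of each color $b$. To see this, reveal that pairing in the order $j=L,\dots,1$. At step $j$, take an unpaired end of color $a_j$, stopping if there is none, and reveal its partner. The right side of (23) is the probability that the partners have colors $b_L,\dots,b_1$.

All sequences with a given mixing matrix $\mu$ have the same $V^L=2Lx$, and they describe disjoint events in this pairing. So $P(\mu^\sigma=\mu)$ is at most its value in the configuration model. Every degree is at least $m=d/2$, and (17) follows from (19).

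To prove (18), let $\mu$ have $k$ colors, and define a new law $\tilde P$ for the node colors and target colors. Each node $v\le k$ has color $v$, and so do all its targets. The later nodes are independent. Each draws its color $a$ from $x$, and then draws its $m$ target colors independently with probabilities $\mu_{ab}/x_a$.

Let $\xi_j(b)$ be the probability, under the BA rule and given the past, that link $j$ has target color $b$. The prescribed choices for the first $k$ nodes have probability at least $c(2km)^{-km}\ge e^{-Cd^2}$ under $P$. Hence

$$\ln\frac{d\tilde P}{dP}\le O(d^2)+L\sum_{a,b}\mu^\sigma_{ab}\ln\frac{\mu_{ab}}{x_ax_b}+Y,\qquad Y=\sum_{j>km}\max_b\ln^+\frac{x_b}{\xi_j(b)},\tag{24}$$

where $\ln^+=\max(\ln,0)$.

Under $\tilde P$, the vectors of color counts added by the later nodes are independent, have mean $2mx$, and have entries at most $2m$. For a link $j$ of node $v>k$, it follows that $\tilde{\mathbb E}|\xi_j-x|^2=O(1/v)$. The first $k$ nodes also guarantee that $\xi_j(b)\ge1/v$.

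The $j$th term of $Y$ is therefore at most $C|\xi_j-x|$ when $\xi_j(b)\ge x_b/2$ for all $b$. On the complementary event, which has probability $O(1/v)$, it is at most $\ln v$. Its mean is thus $O(v^{-1/2})$, and

$$\tilde{\mathbb E}Y=O(m\sqrt S)=O(L\eta).$$

The same independence gives $\tilde{\mathbb E}|\mu^\sigma-\mu|^2=O(1/S)$. With $\tilde P$-probability at least $1/2$, we therefore have both $|\mu^\sigma-\mu|\le C\eta$ and $Y\le CL\eta$. On this event, the right side of (24) is at most $L\mathcal I(\mu)+O(L\eta+d^2)$. This proves (18), and with it statements (i), (iii) and (iv) for BA networks.

*Conclusions—* We have determined the exponential cost of producing a given modularity by chance. The cost per link is the least mutual information between the colors at the two ends of a link that is compatible with that modularity. To leading order, it depends neither on the degree distribution nor on whether the network was grown by preferential attachment. For small $t$ it is asymptotic to $2t^2$, four times the exponent in the concentration bound of [4].

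As $t$ increases, the cheapest fluctuation passes through two, three, four and more equal modules. For large $t$ it sometimes needs one smaller module. The same shape is known to minimize entropy at a fixed value of $|x|^2$ [21], which is our problem restricted to diagonal matrices.

These results turn the comparison with a null model proposed in [2] into a significance level. Within each interval $T_r$, the $p$-value of an observed modularity $t$ is $r^Se^{-LI_r(t)}$, to the accuracy of Eq. (6). The factor $e^{-LI_r(t)}$ is the probability for one partition chosen in advance, and $r^S$ is the price of having searched over all partitions. We have not made the constants in (6) explicit, and we do not determine the exponent in the window $dt^2<C$ that contains the typical modularity.

---

[1] M. E. J. Newman and M. Girvan, Phys. Rev. E **69**, 026113 (2004).

[2] R. Guimerà, M. Sales-Pardo, and L. A. N. Amaral, Phys. Rev. E **70**, 025101(R) (2004); arXiv:cond-mat/0403660.

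[3] J. Reichardt and S. Bornholdt, Physica D **224**, 20 (2006); arXiv:cond-mat/0606220.

[4] C. McDiarmid and F. Skerman, Random Struct. Algorithms **57**, 211 (2020); arXiv:1808.02243.

[5] K. Rybarczyk and M. Sulkowska, *New bounds on the modularity of $G(n,p)$*, arXiv:2504.16254.

[6] L. Ostroumova Prokhorenkova, P. Prałat, and A. Raigorodskii, *Modularity of complex networks models*, arXiv:1701.03141.

[7] K. Rybarczyk and M. Sulkowska, *Modularity of preferential attachment graphs*, arXiv:2501.06771.

[8] C. McDiarmid and F. Skerman, *Modularity and random graphs*, arXiv:2509.22066.

[9] S. Treviño III, A. Nyberg, C. I. Del Genio, and K. E. Bassler, *Fast and accurate determination of modularity and its effect size*, arXiv:1412.8669.

[10] F. Radicchi, A. Lancichinetti, and J. J. Ramasco, *Combinatorial approach to modularity*, arXiv:1004.5283.

[11] B. Franke and P. J. Wolfe, *Network modularity in the presence of covariates*, arXiv:1603.01214.

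[12] Y. Miao and Q. Yin, *Cramér's moderate deviations of modularity in network*, arXiv:2404.10802.

[13] T. P. Peixoto and A. Kirkley, *Implicit models, latent compression, intrinsic biases, and cheap lunches in community detection*, arXiv:2210.09186.

[14] H.-B. Chen, A. Guionnet, J. Ko, B. Lacroix-A-Chez-Toine, and J.-C. Mourrat, *One-sided large deviations for the ground-state energy of spin glasses*, arXiv:2603.06368.

[15] A.-L. Barabási and R. Albert, Science **286**, 509 (1999).

[16] B. Bollobás and O. Riordan, Combinatorica **24**, 5 (2004).

[17] M. E. J. Newman, Phys. Rev. E **94**, 052315 (2016).

[18] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, 2006), Sec. 11.1.

[19] T. N. Dinh and M. T. Thai, *Finding community structure with performance guarantees in scale-free networks*, Proc. IEEE SocialCom (2011).

[20] D. Achlioptas and A. Naor, Ann. Math. **162**, 1335 (2005).

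[21] P. Harremoës and F. Topsøe, IEEE Trans. Inf. Theory **47**, 2944 (2001).
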